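# Dual Predictions for General Online Set Cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coester, Tudose and Turoczy (ICML 2026) showed that dual predictions are useful, stable and learnable for online *laminar* set cover. They asked whether some other LP formulation extends this to general set cover, where the standard dual fails. We give a positive answer for fractional set cover on every set system, and for covering LPs. If each element lies in at most $f$ sets, a prediction at $\ell_1$-distance $d$ from an optimum of a regularized dual yields cost $(1+\epsilon)\mathrm{OPT}+O(d\cdot\epsilon^{-1}\log f\log(2/\epsilon))$. Among near-optimal dual targets, this dependence on $d$ is optimal up to the factor $\log(2/\epsilon)$. We obtain stability and learnability for an error measure that is at most $d$, and show that the $\ell_1$-stability of laminar duals does not extend to general set systems.

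## 1 Introduction

An online algorithm commits to decisions before it has seen its whole input. A learning-augmented algorithm also receives a prediction, and its cost is bounded in terms of the prediction's error (Lykouris & Vassilvitskii, 2021). The value of such a bound depends on whether accurate predictions can be obtained.

Coester, Tudose and Turoczy (2026), henceforth CTT, proposed predicting an optimal solution of the dual LP. They ask three things of a prediction:

1. **Stability:** its error should change little when the instance changes little.
2. **Usefulness:** low error should give nearly optimal cost.
3. **Learnability:** a good prediction should be obtainable from few samples.

Their Theorem 1.1 establishes all three for laminar set cover. Given an $\mathcal R$-competitive classical algorithm, they achieve cost $(1+\epsilon)\mathrm{OPT}+O(\mathcal R d/\epsilon)$, where $d$ is the $\ell_1$-distance from the prediction to an optimal dual. For the class of all laminar families, $\mathcal R=\Theta(\log f)$.

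**General Set Cover.** Without laminarity, CTT exhibit fractional instances on which an exactly optimal dual is of no help. Their conclusion asks whether a different LP formulation has more useful duals.

**Which Dual to Predict?** An optimal dual tells us which sets are tight, but not how much of each to buy. We therefore offer each set at a price that rises from slightly below its cost to its full cost as more of it is bought. This barely changes the optimum. However, the dual load of a set now determines its quantity, so the dual encodes a nearly optimal cover.

### 1.1 Our Results

**Notation.** ALG is the algorithm's cost, $X$ is the set of requests, and $\mathrm{OPT}=\mathrm{OPT}(X)$ is the fractional optimum. The universe $\mathcal U$ has $n$ elements, and $\beta=\max_e\mathrm{OPT}(\{e\})$.

**Theorem 1.1 (Informal).** *Fix $\epsilon\in(0,1]$ and any set system. There is a regularized dual program whose optima $y^*$ are $(1-\epsilon)$-optimal for the standard dual, and an error measure $\eta\le\|\hat y-y^*\|_1$ for predictions $\hat y$, with the following properties.*

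*(a) (Usefulness) A deterministic fractional online algorithm achieves*
$$\mathrm{ALG}\le(1+\epsilon)\mathrm{OPT}+O(\log f)\cdot\min\Big\{\frac{\log(2/\epsilon)}{\epsilon}\|\hat y-y^*\|_1,\ \frac{\eta}{\epsilon^2}\Big\}.$$

*(b) (Stability) The errors of any prediction on instances $X$ and $X'$ differ by at most $\min\{3\,\mathrm{OPT}(X\Delta X'),\,2\beta|X\Delta X'|\}$.*

*(c) (Learnability) With $O(\xi^{-2}\log n)$ samples, one can learn a prediction whose expected error is within $\xi\,\mathrm{OPT}(\mathcal U)$ of the best possible.*

*(d) (Culmination) Given one independent sample $X'$ from the distribution of $X$,*
$$\mathbb E[\mathrm{ALG}]\le(1+\epsilon)\mathbb E[\mathrm{OPT}]+O(\epsilon^{-2}\log f)\,\mathbb E[\mathrm{OPT}(X\setminus X')].$$

For constant $\epsilon$, part (a) gives every set system the guarantee previously known for the class of laminar families. Its $\ell_1$ bound also holds for the optimal duals of an explicit *linear* program (Theorem 2.7), which answers the question of CTT. Section 3 carries the smaller error measure back to their laminar algorithm.

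Two lower bounds explain the form of the theorem.

**Theorem 1.2 (Informal).** *Suppose the prediction target is a $(1-\epsilon)$-optimal solution of the standard dual, selected by any rule.*

*(a) An algorithm that is $O(1)$-competitive with exact predictions must pay $\Omega(\epsilon^{-1}\log f)$ per unit of $\ell_1$ error.*

*(b) For $\epsilon=\Theta(\log^{-3}n)$, exchanging one request of constant cost can move the target by $\Omega(\sqrt{n/\log n})$ in $\ell_1$.*

Thus the $\ell_1$ bound in Theorem 1.1(a) is tight up to the factor $\log(2/\epsilon)$. Theorem 1.2(b) is the reason why we state stability for $\eta$ and not for the distance between optima.

**Robustness and Rounding.** Appendix B.4 makes the algorithm $O(\epsilon^{-1}\log f)$-competitive under arbitrary predictions. Our general results are fractional, as is the negative example of CTT. For integral set cover, standard online randomized rounding loses a factor $O(\log n)$ (Buchbinder & Naor, 2009).

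### 1.2 Related Work

**Related Prediction Setups.** CTT is the closest work. Li et al. (2026) continue its other half, on metrical task systems. Learned weights were introduced for scheduling by Lattanzi et al. (2020), and their stability was studied by Lavastida et al. (2021). Cohen & Panigrahi (2023; 2025) obtain such weights for allocation problems from entropy maximization. We use the same principle, that regularization lets dual variables determine a primal solution. Our learning argument follows the approach of Khodak et al. (2022).

**Set Cover.** Online set cover goes back to Alon et al. (2009). Other learning-augmented algorithms predict a primal solution (Bamas et al., 2020; Grigorescu et al., 2022) or the requests (Ameli et al., 2025). Several of our tools are known:

- Exponential dependence of primal variables on dual loads is the basis of the online primal–dual method (Buchbinder & Naor, 2009).
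- Our penalty is conjugate to a shifted entropy of the kind used by Buchbinder et al. (2014).
- Weighted relative entropy serves as a covering potential in Gupta et al. (2021).

**Sensitivity.** Fleming & Yoshida (2024) and Fleming et al. (2026) prove polynomial sensitivity lower bounds for integral solutions. Theorem 1.2(b) concerns fractional solutions and uses a different construction.

## 2 General Set Cover

The universe $\mathcal U$, the family $\mathcal S$ and the costs $c_S>0$ are known in advance. Let $a_{eS}=1$ if $e\in S$ and $a_{eS}=0$ otherwise. Our upper bounds allow any $a_{eS}\in\{0\}\cup[1,\infty)$, which captures every covering LP after scaling its columns. We assume $1\le\sum_Sa_{eS}\le f$ for all $e$, where $f\ge2$. Write
$$x(e)=\sum_Sa_{eS}x_S,\qquad y(S)=\sum_ea_{eS}y_e,\qquad c(x)=\sum_Sc_Sx_S,$$
so that
$$\sum_Sx_S\,y(S)=\sum_ey_e\,x(e).\tag{1}$$

The elements of $X\subseteq\mathcal U$ arrive online. The algorithm maintains a nondecreasing vector $x\ge0$, must ensure $x(e)\ge1$ when $e$ arrives, and pays $c(x)$.

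The standard dual maximizes $\|y\|_1$ over the set of *dual solutions*
$$Y_X=\{y\ge0:\ y(S)\le c_S\text{ for all }S,\ \ y_e=0\text{ for }e\notin X\}.$$
Let $y|_Z$ denote $y$ with its coordinates outside $Z$ set to zero. By weak duality, $\|y|_Z\|_1\le\mathrm{OPT}(Z)$ for every dual solution $y$ and every $Z\subseteq\mathcal U$.

Fix $\alpha\in[1/2,1)$ and define
$$\lambda=\frac{\ln(1+f)}{1-\alpha},\qquad \phi(\ell)=\frac{\exp(\lambda(\ell-\alpha)^+)-1}{f},\qquad \Psi(\ell)=\int_0^\ell\phi=\frac{\phi(\ell)}\lambda-\frac{(\ell-\alpha)^+}f.$$
The function $\phi$ vanishes up to $\alpha$ and equals $1$ at $1$. A vector $y\ge0$ *encodes* the primal vector $x^y$ given by $x^y_S=\phi(y(S)/c_S)$.

**Definition 2.1 (Regularized dual).** Let
$$\Phi(y)=\sum_Sc_S\Psi\big(y(S)/c_S\big),\qquad D_X(y)=\sum_{e\in X}y_e-\Phi(y),\qquad P_X=\max_{y\ge0}D_X(y).$$

The penalty $\Phi$ is convex, nonnegative and nondecreasing, and $\partial\Phi/\partial y_e=x^y(e)$. It grows exponentially in each coordinate, so $D_X$ has a maximizer supported on $X$. Let $y^*=y^*(X)$ be any such maximizer, and let $x^*=x^{y^*}$.

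**Lemma 2.2.** *Every $e\in X$ has $x^*(e)\ge1$, with equality if $y_e^*>0$. Moreover, $y^*\in Y_X$ and*
$$\alpha\,\mathrm{OPT}\le\alpha\,c(x^*)\le\|y^*\|_1\le\mathrm{OPT}.$$

*Proof.* The first claim is the first-order optimality condition. If $y^*(S)>c_S$, then $x_S^*>1$, so some $e$ with $y^*_e>0$ has $x^*(e)>1$, a contradiction. Hence $y^*\in Y_X$. Finally, $x_S^*>0$ implies $y^*(S)>\alpha c_S$, so (1) gives $\alpha c(x^*)\le\sum_ey_e^*x^*(e)=\|y^*\|_1$. ∎

Predictions are vectors $\hat y\in\mathbb R^{\mathcal U}_{\ge0}$. We compare a prediction with every dual solution, and charge for that solution's suboptimality:
$$\mathrm{gap}_X(y)=P_X-D_X(y),\qquad \eta(\hat y;X)=\min_{y\in Y_X}\big\{\|\hat y-y\|_1+\mathrm{gap}_X(y)\big\}.\tag{2}$$
Taking $y=y^*$ shows that $\eta\le\|\hat y-y^*\|_1$.

### 2.1 Algorithm with Dual Predictions

Buying $x^{\hat y}$ directly is unsafe, since one overestimated coordinate can inflate $f$ sets. Algorithm 1 first trims the prediction by solving a convex program. It buys the vector encoded by the result, and repairs any shortfall by multiplicative updates that favor the sets already bought. It has a second parameter $\theta\in(0,1]$.

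> **Algorithm 1: Set cover with dual predictions**
>
> 1. Let $\tilde y$ minimize $\Phi(w)+2\|\hat y-w\|_1$ over $0\le w\le\hat y$.
> 2. Set $\tilde x=x^{\tilde y}$, $\ \pi_S=\theta(\tilde x_S+1/f)$ for all $S$, and $z=0$.
> 3. Maintain the solution $x=(1+\theta)\tilde x+2z$.
> 4. When $e$ arrives, and while $x(e)<1$, increase every $z_S$ at rate $a_{eS}(z_S+\pi_S)/c_S$.

Write $\Lambda=1+\ln(1/\theta)$, and note that $1\le\Lambda\le1/\theta$.

**Theorem 2.3.** *For every $y\in Y_X$, with $d=\|\hat y-y\|_1$ and $\gamma=\mathrm{gap}_X(y)$, Algorithm 1 satisfies*
$$\mathrm{ALG}\le\frac{(1+\theta)(1+2\theta)}\alpha\,\mathrm{OPT}+54\,\lambda\Lambda\,d+\frac{88\,\lambda}\theta\,\gamma.$$

To obtain Theorem 1.1(a), set $\theta=\epsilon/8$ and $\alpha=1/(1+\epsilon/8)$. The first coefficient is then at most $\exp(\epsilon/2)\le1+2\epsilon/3$, and $\lambda\le9\ln(1+f)/\epsilon$. Now take $y$ to be either $y^*$ or the minimizer in (2).

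The algorithm pays $(1+\theta)c(\tilde x)$ in advance and $2c(z)$ for repairs. Since $1+\theta\le2$, Theorem 2.3 follows from the next two lemmas. Their full proofs are in Appendix B.1.

**Lemma 2.4.** $\ c(\tilde x)\le\frac{1+2\theta}\alpha\mathrm{OPT}+3\lambda d+\frac{2\lambda}\theta\gamma$.

*Sketch of Proof.* The cost $c(x^w)$ equals $\lambda\Phi(w)$ plus a Lipschitz term. Trimming ensures $\Phi(\tilde y)\le\Phi(y)+2d$. A small gap forces $x^y$ to be close to $x^*$ in relative entropy.

**Lemma 2.5.** $\ 2c(z)\le48\,\lambda\Lambda\,d+\frac{84\lambda}\theta\gamma$.

*Sketch of Proof.* Repairs are paid for by the logarithmic shortfall of $\tilde x$ relative to $x^*$, weighted by $x^*$. An error at one element may affect $f$ sets. By complementary slackness, however, these sets have total weight one, so no factor $f$ is lost.

### 2.2 Stability of Dual Predictions

**Theorem 2.6.** *For every prediction $\hat y$ and all $X,X'\subseteq\mathcal U$,*
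$$\eta(\hat y;X)\le\eta(\hat y;X')+2\,\mathrm{OPT}(X'\setminus X)+\mathrm{OPT}(X\setminus X').$$

*Proof.* Let $w\in Y_{X'}$. Then $w|_X\in Y_X$. Weak duality and the monotonicity of $\Phi$ give
$$\|w-w|_X\|_1\le\mathrm{OPT}(X'\setminus X),\qquad D_X(w|_X)\ge D_{X'}(w)-\mathrm{OPT}(X'\setminus X).$$
Applying the second inequality to $y^*(X)$, with the roles of $X$ and $X'$ exchanged, gives $P_X\le P_{X'}+\mathrm{OPT}(X\setminus X')$. Now let $w$ attain $\eta(\hat y;X')$, and use $y=w|_X$ in (2). ∎

Theorem 1.1(b) follows because $\mathrm{OPT}(Z)$ is monotone in $Z$ and at most $\beta|Z|$.

### 2.3 A Linear Formulation

Let $L\ge1$ be an integer, $\tau=(1-\alpha)/L$, $p_j=\alpha+j\tau$ and $q_j=\phi(p_{j+1})-\phi(p_j)$. We add $L$ discounted copies of each set, indexed by $0\le j<L$ and each in limited supply:
$$\begin{aligned}\min\quad&\sum_Sc_S\Big(x_S+\sum_jp_jx_{S,j}\Big)\\ \text{s.t.}\quad&\sum_Sa_{eS}\Big(x_S+\sum_jx_{S,j}\Big)\ge1\quad\forall e\in X,\\ &x_S\ge0,\qquad 0\le x_{S,j}\le q_j.\end{aligned}$$
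After eliminating the multipliers of the supply constraints, the dual of this LP is
$$\max_{y\in Y_X}\ \bar D_X(y):=\|y\|_1-\sum_{S,j}q_j\big(y(S)-p_jc_S\big)^+.\tag{3}$$

**Theorem 2.7.** *Every optimal solution $\bar y$ of (3) has $\mathrm{gap}_X(\bar y)\le2\tau\,\mathrm{OPT}$. With $\alpha,\theta$ as above and a suitable $L=O(\epsilon^{-2}\log f)$, Algorithm 1 therefore satisfies*
$$\mathrm{ALG}\le(1+\epsilon)\mathrm{OPT}+O\big(\epsilon^{-1}\log f\log(2/\epsilon)\big)\,\|\hat y-\bar y\|_1.$$

The proof is in Appendix B.1. By the gap bound and Theorem 2.6, $\bar y$ also has small error on nearby instances.

## 3 Laminar Set Cover

For laminar families, the error measure (2) improves the result of CTT without any change to the LP. Let $\eta_0$ be defined by (2) with $\Phi=0$ and $P_X=\max_{y\in Y_X}\|y\|_1=\mathrm{OPT}$. It is at most the error used by CTT.

Call $S$ *saturated* if $\hat y(S)\ge\alpha c_S$. The algorithm of CTT serves an uncovered request by buying the maximal saturated set containing it. If there is none, it passes the request to an $\mathcal R$-competitive algorithm.

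**Theorem 3.1.** *On laminar families, this algorithm satisfies $\mathbb E[\mathrm{ALG}]\le\frac1\alpha\mathrm{OPT}+\frac{\mathcal R}{1-\alpha}\eta_0$. Theorems 2.6 and B.4 also hold for $\eta_0$.*

*Proof.* We adapt the charging argument of CTT. Let $y\in Y_X$ attain $\eta_0$, and put $\gamma=\mathrm{OPT}-\|y\|_1$. Maximal saturated sets are disjoint, so their total cost is at most
$$\|\hat y\|_1/\alpha\le\big(\mathrm{OPT}+\|(\hat y-y)^+\|_1\big)/\alpha.$$

A laminar incidence matrix is totally unimodular, so some cover $\mathcal C$ by disjoint sets has cost OPT. It satisfies $\sum_{S\in\mathcal C}(c_S-y(S))=\gamma$, and each term is nonnegative. The requests passed on are covered by the unsaturated members of $\mathcal C$. Each such member obeys
$$(1-\alpha)c_S\le c_S-y(S)+\sum_{e\in S}(y_e-\hat y_e)^+.$$
These requests therefore cost at most $\frac{\mathcal R}{1-\alpha}(\gamma+\|(y-\hat y)^+\|_1)$ in expectation. Add the two bounds and use $1/\alpha\le\mathcal R/(1-\alpha)$.

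The proofs of Theorems 2.6 and B.4 use only that $P_X=\max_{Y_X}D_X$ and that $\Phi$ is convex, nondecreasing and zero at the origin. Hence they apply to $\eta_0$. ∎

## 4 Conclusion

Dual predictions do not need laminarity once the LP is slightly regularized. Two questions remain open. The first is whether the factor $\log(2/\epsilon)$ can be removed. The second is whether $\log f$ can be replaced by the best competitive ratio of the particular set system, as it can for laminar families.

## Appendix A: Further Theoretical Results

This appendix proves Theorem 1.2. Both constructions are ordinary set systems, with $a_{eS}\in\{0,1\}$.

### A.1 Difficulty of Using Near-Optimal Duals

The negative example of CTT has many optimal duals, some of which reveal the solution. We duplicate the sets in the classical halving construction so that no informative choice is left.

**Lemma A.1.** *For each $f=2^{k+1}$ there are a set system and a prediction $\hat y$ such that every online algorithm has an input with $\mathrm{OPT}=2$ and $\mathbb E[\mathrm{ALG}]\ge\frac12\log_2f$. On this input, for every $\delta\ge0$, each $y\in Y_X$ with $\|y\|_1\ge(1-\delta)\mathrm{OPT}$ satisfies $\|\hat y-y\|_1\le6\delta$.*

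*Proof.* Take unit-cost sets $A_i,B_i$ for $i\in[2^k]$. Element $e_A$ lies in all the $A_i$, and element $e_B$ lies in all the $B_i$. For each dyadic interval $I\subseteq[2^k]$, element $e_I$ lies in $A_i$ and $B_i$ for all $i\in I$. Let $\hat y$ equal $1$ on $e_A$ and $e_B$, and $0$ elsewhere.

Request $e_A$, $e_B$, and then $e_I$ with $I=[2^k]$. Once $e_I$ is served, the sets indexed by one half of $I$ have expected mass at least $1/2$. Replace $I$ by the other half, request its element, and repeat until $I=\{i\}$. The $k$ discarded halves and $\{i\}$ are disjoint, so $\mathbb E[\mathrm{ALG}]\ge k/2+1$. The cover $\{A_i,B_i\}$ and the dual solution $\hat y$ show that $\mathrm{OPT}=2$.

Let $m=\sum_Iy_{e_I}$. The constraints of $A_i$ and $B_i$ give $y_{e_A},y_{e_B}\le1-m$. Hence $2-2\delta\le\|y\|_1\le2-m$, so $m\le2\delta$. Finally, $\|\hat y-y\|_1=2-\|y\|_1+2m\le6\delta$. ∎

Consequently, any guarantee $\mathbb E[\mathrm{ALG}]\le C_0\mathrm{OPT}+C_1\|\hat y-y\|_1$ for a $(1-\delta)$-optimal target $y$ requires $2C_0+6\delta C_1\ge\frac12\log_2f$. This proves Theorem 1.2(a). The case $\delta=0$ shows that the standard dual can be useless even when its optimum is unique.

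### A.2 Instability of Near-Optimal Duals in $\ell_1$

**Lemma A.2.** *For $k\ge1$, let $\delta=1/(2048k^3)$. There is a set system with $n=2(k+1)4^k$ and $f\le5$ with the following property. For any rule selecting $y(X)\in Y_X$ with $\|y(X)\|_1\ge(1-\delta)\mathrm{OPT}(X)$, there are instances $X,X'$ with*
$$|X\Delta X'|=2,\qquad\mathrm{OPT}(X\Delta X')\le2,\qquad\|y(X)-y(X')\|_1\ge2^k.$$

*Proof.* We force every near-optimal dual to approximate a Walsh–Hadamard transform of the input.

*Construction.* Let $N=4^k$ and $M=4\sqrt k$, and index $\mathbb R^N$ by $\{0,1\}^{2k}$. Let $F_i$ be the matrix that applies $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ to bit $i$. It is symmetric and $F_i^2=2I$. For $t^0,\dots,t^k\in\mathbb R^N$, consider the equations
$$F_{2j}t^j=F_{2j-1}t^{j-1},\qquad j=1,\dots,k.\tag{4}$$
They say that $t^j$ is the image of $t^{j-1}$ under the orthogonal matrix $\frac12F_{2j}F_{2j-1}$. Hence they imply $t^k=Wt^0$, where $W$ is orthogonal with all entries $\pm2^{-k}$.

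Each scalar equation in (4) has the form $\sum_v\sigma_vt_v=0$, with four coordinates $v$ and signs $\sigma_v$. Each coordinate occurs in at most four equations.

Put $M_v=1$ for the coordinates of $t^0$, and $M_v=M$ for all others. For each coordinate $v$, create elements $v^+,v^-$ and the set $\{v^+,v^-\}$ of cost $2M_v$. For each scalar equation, create the two sets $\{v^{\sigma_v}\}_v$ and $\{v^{-\sigma_v}\}_v$, each of cost $\sum_vM_v$, where $v$ ranges over its four coordinates. For $b\in\{\pm1\}^N$, the instance $X_b$ requests every element except the elements $v^{-b_v}$, where $v$ is a coordinate of $t^0$.

*Good inputs.* Call $b$ *good* if the solution of (4) with $t^0=b$ has all entries in $[-M,M]$. Each entry is the inner product of $b$ with a unit vector. By Hoeffding's inequality, a uniformly random $b$ fails to be good with probability
$$p\le2kN\exp(-8k)\le\frac1{4M+2}.$$
For good $b$, setting $y_{v^\pm}=M_v\pm t_v$ gives a dual solution of value $T=\sum_v2M_v\le4MkN$. The sets $\{v^+,v^-\}$ form a cover of the same cost, so $\mathrm{OPT}(X_b)=T$.

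*Near-optimal duals approximate $Wb$.* From now on, let $y=y(X_b)$ and define
$$t_v=\tfrac12(y_{v^+}-y_{v^-})\in[-M,M],\qquad s_v=2M_v-y_{v^+}-y_{v^-}\in[0,2M].$$
Then $y_{v^\pm}=M_v-s_v/2\pm t_v$, and $\|t^0-b\|_2\le\|s\|_2/2$. The two constraints belonging to a scalar equation give $|\sum_v\sigma_vt_v|\le\frac12\sum_vs_v$.

By Cauchy–Schwarz, the residuals $r^j=F_{2j}t^j-F_{2j-1}t^{j-1}$ therefore satisfy $\sum_j\|r^j\|_2^2\le4\|s\|_2^2$. Since $t^j=\frac12F_{2j}F_{2j-1}t^{j-1}+\frac12F_{2j}r^j$, we obtain
$$\|t^k-Wb\|_2\le\tfrac12\|s\|_2+\tfrac1{\sqrt2}\sum_j\|r^j\|_2\le2\sqrt k\,\|s\|_2.$$

For good $b$ we have $\sum_vs_v\le\delta T$, so $\|s\|_2^2\le2M\delta T\le128k^2\delta N$. Thus $\|t^k-Wb\|_2\le\sqrt N/2$, which implies $\langle t^k,Wb\rangle\ge N/2$. For every $b$ we have $|\langle t^k,Wb\rangle|\le MN$. Together,
$$\mathbb E\langle t^k(b),Wb\rangle\ge(1-p)N/2-pMN\ge N/4.$$

*Sensitivity.* Let $b^i$ be $b$ with entry $i$ flipped, and let $W_i$ be column $i$ of $W$. Then
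$$\frac N4\le\mathbb E\langle t^k(b),Wb\rangle=\frac12\sum_i\mathbb E\big[b_i\langle t^k(b)-t^k(b^i),W_i\rangle\big]\le\frac{2^{-k}}4\sum_i\mathbb E\|y(X_b)-y(X_{b^i})\|_1.$$
Some pair $b,b^i$ therefore has distance at least $2^k$. Its two instances differ in two elements, which form a set of cost $2$. ∎

## Appendix B: Omitted Results

### B.1 Proofs Omitted from Main Text

Fix $y\in Y_X$, with $d$ and $\gamma$ as in Theorem 2.3. Define
$$u^*_S=x^*_S+\tfrac1f,\qquad u_S=x^y_S+\tfrac1f,\qquad\tilde u_S=\tilde x_S+\tfrac1f,\qquad t_S=\ln\frac{u_S^*}{u_S},\qquad s_S=\ln\frac{u_S}{\tilde u_S},$$
and let $\kappa(t)=\mathrm e^{-t}-1+t\ge0$. We first prove three lemmas, on the gap, the trimming step and the repair step.

**Lemma B.1.** $\ \sum_Sc_Su_S^*\kappa(t_S)\le\lambda\gamma$ *and* $\sum_ey_e(x^*(e)-1)\le\gamma$.

*Proof.* Let $\ell_S=y(S)/c_S$ and $\ell_S^*=y^*(S)/c_S$, and put
$$J_S=\int_{\ell_S^*}^{\ell_S}\big(\phi(\ell)-\phi(\ell_S^*)\big)\,d\ell\ge0.$$
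By (1) and Lemma 2.2, $\sum_Sc_SJ_S=\Phi(y)-\Phi(y^*)-\sum_ey_ex^*(e)+\|y^*\|_1$. Therefore
$$\gamma=\sum_Sc_SJ_S+\sum_ey_e(x^*(e)-1).$$
Both sums are nonnegative, which proves the second claim.

Replace $\ell_S$ and $\ell_S^*$ by their maxima with $\alpha$. This preserves their $\phi$-values and cannot increase $J_S$. On $[\alpha,\infty)$, the function $\phi+1/f$ is an exponential of rate $\lambda$, so the new integral equals $u_S^*\kappa(t_S)/\lambda$. The first claim follows. ∎

**Lemma B.2.** $\ \Phi(\tilde y)\le\Phi(y)+2d$ *and* $\|(y-\tilde y)^+\|_1\le2d+\gamma$.

*Proof.* Put $d^+=\|(\hat y-y)^+\|_1$, $d^-=\|(y-\hat y)^+\|_1$ and $r=\|\hat y-\tilde y\|_1$. The coordinatewise minimum of $y$ and $\hat y$ is a candidate in Line 1 of the algorithm. Hence
$$\Phi(\tilde y)+2r\le\Phi(y)+2d^+,$$
which gives the first claim. Next, $D_X(\tilde y)\le P_X=D_X(y)+\gamma$ implies
$$\Phi(y)\le\Phi(\tilde y)+\gamma+\|(y-\tilde y)^+\|_1\le\Phi(\tilde y)+\gamma+d^-+r.$$
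Adding the two displays yields $r\le2d^++d^-+\gamma$. Thus $\|(y-\tilde y)^+\|_1\le d^-+r\le2d+\gamma$. ∎

**Lemma B.3.** *Let $x'$ be any fractional cover of $X$, and let $z'=(x'-\tilde x)^+$. Then*
$$c(z)\le3\sum_Sc_Sz'_S\ln(1+z'_S/\pi_S).$$

*Proof.* Consider the potential
$$\Gamma=\sum_Sc_S\Big[(z'_S+\pi_S)\ln\frac{z'_S+\pi_S}{z_S+\pi_S}-z'_S+z_S\Big]\ge0.$$
Since $\pi_S\ln(1+z'_S/\pi_S)\le z'_S$, its initial value is at most $\sum_Sc_Sz'_S\ln(1+z'_S/\pi_S)$.

While request $e$ is being served, put $b=1-\tilde x(e)-z(e)$. The potential decreases at rate $z'(e)-z(e)\ge b$. The loop condition $(1+\theta)\tilde x(e)+2z(e)<1$ implies both
$$b>\theta\tilde x(e)+z(e)\qquad\text{and}\qquad b>1-\frac1{1+\theta}\ge\frac\theta2.$$
Hence $c(z)$ increases at rate $z(e)+\pi(e)\le z(e)+\theta\tilde x(e)+\theta\le3b$. Integrating proves the lemma. ∎

**Proof of Lemma 2.4.** The formula for $\Psi$ gives, for every $w\ge0$,
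$$c(x^w)=\lambda\Phi(w)+\frac\lambda f\sum_S(w(S)-\alpha c_S)^+.$$
Since $\tilde y\le\hat y$, passing from $w=y$ to $w=\tilde y$ increases the last sum by at most $fd$. With Lemma B.2, we get $c(\tilde x)\le c(x^y)+3\lambda d$.

The function $\rho-1-\ln\rho$ is convex and nonnegative, and its slope at $1+\theta$ is at least $\theta/2$. Hence $\rho\le1+\theta+\frac2\theta(\rho-1-\ln\rho)$ for all $\rho>0$. Taking $\rho=u_S/u_S^*$ gives
$$x_S^y\le(1+\theta)x_S^*+\frac\theta f+\frac2\theta u_S^*\kappa(t_S).$$
Multiply by $c_S$ and sum over the sets with $x_S^y>0$. These sets have $c_S<y(S)/\alpha$, so their total cost is at most $f\|y\|_1/\alpha\le f\,\mathrm{OPT}/\alpha$. Lemmas 2.2 and B.1 now give
$$c(x^y)\le\frac{1+2\theta}\alpha\mathrm{OPT}+\frac{2\lambda}\theta\gamma.\qquad∎$$

**Proof of Lemma 2.5.** Apply Lemma B.3 with $x'=x^*$. Only sets with $\Delta_S:=s_S+t_S=\ln(u_S^*/\tilde u_S)>0$ contribute. For these sets,
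$$z'_S\ln\Big(1+\frac{z'_S}{\pi_S}\Big)=u_S^*\,h(\Delta_S),\qquad\text{where}\quad h(\Delta)=(1-\mathrm e^{-\Delta})\ln\Big(1+\frac{\mathrm e^\Delta-1}\theta\Big).$$
The argument of the logarithm is at most $\mathrm e^\Delta/\theta$. By Bernoulli's inequality, it is also at most $\mathrm e^{\Delta/\theta}$. Using $1-\mathrm e^{-\Delta}\le\min\{1,\Delta\}$, we obtain
$$h(\Delta)\le\Lambda\Delta\qquad\text{and}\qquad h(\Delta)\le(1-\mathrm e^{-\Delta})\Delta/\theta.$$

If $s_S\ge\Delta_S/2$, the first bound gives $h(\Delta_S)\le2\Lambda s_S$. Otherwise $t_S>\Delta_S/2$, and the second bound gives
$$h(\Delta_S)\le4t_S(1-\mathrm e^{-t_S})/\theta\le8\kappa(t_S)/\theta.$$
The last step uses concavity: $\kappa(t)=\int_0^t(1-\mathrm e^{-v})\,dv\ge\frac t2(1-\mathrm e^{-t})$ for $t\ge0$. Combining the two cases with Lemma B.1,
$$2c(z)\le12\Lambda\sum_Sc_Su_S^*s_S^++\frac{48\lambda}\theta\gamma.\tag{5}$$

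The function $\ln(\phi+1/f)$ is nondecreasing and $\lambda$-Lipschitz, so $c_Ss_S^+\le\lambda\sum_ea_{eS}(y_e-\tilde y_e)^+$. Therefore
$$\begin{aligned}\sum_Sc_Su_S^*s_S^+&\le\lambda\sum_e(y_e-\tilde y_e)^+\big(x^*(e)+1\big)\\&\le2\lambda\|(y-\tilde y)^+\|_1+\lambda\sum_ey_e\big(x^*(e)-1\big)\\&\le\lambda(4d+3\gamma).\end{aligned}$$
The second inequality holds because $y$ is supported on $X$, where $x^*(e)\ge1$. The third uses Lemmas B.1 and B.2. Substitute this into (5) and use $\Lambda\le1/\theta$. ∎

**Proof of Theorem 2.7.** The penalty in (3) equals $\sum_Sc_S\bar\Psi(y(S)/c_S)$, where $\bar\Psi(\ell)=\sum_jq_j(\ell-p_j)^+$. This function vanishes up to $\alpha$ and has slope $\phi(p_{j+1})$ on $(p_j,p_{j+1})$. Hence $\Psi(\ell)\le\bar\Psi(\ell)\le\Psi(\ell+\tau)$ on $[0,1]$.

Let $w=(1-\tau/\alpha)y^*\in Y_X$. For each $S$, either $w(S)\le\alpha c_S$ or $w(S)\le y^*(S)-\tau c_S$. In both cases, $\bar\Psi(w(S)/c_S)\le\Psi(y^*(S)/c_S)$. Thus
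$$D_X(\bar y)\ge\bar D_X(\bar y)\ge\bar D_X(w)\ge P_X-\frac\tau\alpha\|y^*\|_1\ge P_X-2\tau\,\mathrm{OPT}.$$
Now apply Theorem 2.3 with $y=\bar y$. The gap term is at most $\frac{176\ln(1+f)}{\theta L}\mathrm{OPT}$. For a suitable $L=O(\epsilon^{-2}\log f)$, this is at most $\frac\epsilon3\mathrm{OPT}$. ∎

### B.2 Learnability

Let $\mathcal D$ be a distribution over request sets, and let $F(w)=\mathbb E_{X\sim\mathcal D}[\eta(w;X)]$.

**Theorem B.4.** *Suppose a bound $B\ge\mathbb E[\mathrm{OPT}]$ is known, for example $B=\mathrm{OPT}(\mathcal U)$. From $N=O(\xi^{-2}\log(n/\delta))$ samples, one can compute $\hat y$ such that $F(\hat y)\le\min_{w\ge0}F(w)+\xi B$ with probability at least $1-\delta$.*

*Proof.* The objective in (2) is jointly convex in its two vectors. Hence $\eta(\cdot\,;X)$ is convex on $\mathbb R^{\mathcal U}$. It is also $1$-Lipschitz in $\ell_1$, so its subgradients lie in $[-1,1]^n$.

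We have $\eta(0;X)\le\mathrm{OPT}(X)$ and $\eta(w;X)\ge\|w\|_1-\mathrm{OPT}(X)$. Thus $F$ has a minimizer $w^\circ$ in $K=\{w\ge0:\|w\|_1\le2B\}$, which is a scaled simplex with $n+1$ vertices.

For any $N$ loss vectors in $[-1,1]^{n+1}$, exponential weights has regret at most $\sqrt{2N\ln(n+1)}$ (Cesa-Bianchi & Lugosi, 2006, Theorem 2.2). Run it on $K$, using as the $i$th loss a subgradient of $\eta(\cdot\,;X_i)$ at the current point $w_i$. By convexity,
$$\sum_i\big[\eta(w_i;X_i)-\eta(w^\circ;X_i)\big]\le2B\sqrt{2N\ln(n+1)}.$$
Each summand lies in $[-4B,4B]$ and has conditional mean $F(w_i)-F(w^\circ)$. By the Azuma–Hoeffding inequality, with probability at least $1-\delta$, the sum of these means exceeds the left side by at most $4B\sqrt{2N\ln(1/\delta)}$. Return $\hat y=\frac1N\sum_iw_i$ and apply Jensen's inequality. ∎

### B.3 Culminating Result

Let $\boldsymbol\sigma$ be the indicator vector of $X\sim\mathcal D$, and let $\operatorname{Var}(\boldsymbol\sigma)=\sum_e\Pr[e\in X]\Pr[e\notin X]$.

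**Theorem B.5.** *Let $X,X'\sim\mathcal D$ be independent. With the prediction $\hat y=y^*(X')$, Algorithm 1 satisfies*
$$\mathbb E[\mathrm{ALG}]\le(1+\epsilon)\mathbb E[\mathrm{OPT}]+O(\epsilon^{-2}\log f)\,\mathbb E[\mathrm{OPT}(X\setminus X')].$$
*Moreover, $\mathbb E[\mathrm{OPT}(X\setminus X')]\le\beta\operatorname{Var}(\boldsymbol\sigma)$.*

*Proof.* We have $\eta(\hat y;X')=0$. By Theorem 2.6 and symmetry, $\mathbb E[\eta(\hat y;X)]\le3\,\mathbb E[\mathrm{OPT}(X\setminus X')]$. Now apply Theorem 1.1(a). The last claim follows from $\mathbb E|X\setminus X'|=\operatorname{Var}(\boldsymbol\sigma)$. ∎

The corresponding result of CTT is restricted to laminar families, uses $O(n\log n)$ samples, and has leading term $O(\mathbb E[\mathrm{OPT}])$.

A variance bound alone does not require duals. Buying an optimal cover of $X'$ and serving each other request separately costs at most $\mathbb E[\mathrm{OPT}]+\beta\operatorname{Var}(\boldsymbol\sigma)$ in expectation. The advantage of $\eta$ is that it can be far smaller than the difference between the instances. For example, $\eta(y^*(X');X)=0$ for every $X\subseteq X'$ that contains the support of $y^*(X')$.

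### B.4 Robustness

Let $A$ be Algorithm 1 with the given prediction, and let $A_0$ be Algorithm 1 with $\hat y=0$ and $\theta=1$. An optimal cover has entries at most $1$, so Lemma B.3 gives $\mathrm{cost}(A_0)\le6\ln(1+f)\,\mathrm{OPT}$. We combine the two by a switching rule in the style of Mahdian et al. (2012).

**Lemma B.6.** *There is an online algorithm of cost at most $\min\{(1+\epsilon)\,\mathrm{cost}(A),\ (1+1/\epsilon)\,\mathrm{cost}(A_0)\}$.*

*Proof.* Simulate both algorithms. At each request, follow $A$ if its current cost is at most $1/\epsilon$ times that of $A_0$, and follow $A_0$ otherwise. Hold the coordinatewise maximum of all solutions followed so far.

The last solution taken from $A$ costs at most $\min\{\mathrm{cost}(A),\mathrm{cost}(A_0)/\epsilon\}$. The last solution taken from $A_0$ costs at most $\min\{\epsilon\,\mathrm{cost}(A),\mathrm{cost}(A_0)\}$. The total cost is at most the sum of these two bounds. ∎
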